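\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\Large\bf Long-term behaviour of a phenotypically structured model:\\
a proof by monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A population structured by a phenotypic trait, and feeding on a single
nutrient, is expected to settle on an Evolutionary Stable Distribution. Lorz and
Perthame proved this when the nutrient reacts fast enough. Their proof solves an
auxiliary Riccati equation in order to bound the Total Variation of the square
of the population size.

We give a shorter proof, under the same smallness condition and with the same
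constant. Two sign observations show that the nutrient concentration changes its
direction of variation at most twice. This bounds the Total Variation of the
nutrient and of the population size itself, uniformly in the quasi-static limit.
\end{abstract}

\section{Introduction}

When individuals with different traits compete for one nutrient, the
\emph{competitive exclusion principle} predicts that only those able to live on
the lowest nutrient level remain. This is easy to establish once the nutrient
concentration is known to converge. The difficulty is to exclude lasting
oscillations between the population and its environment.

We study this question for the system
\begin{align}
&\partial_t n(t,x)=n\,R\big(x,S(t)\big),\qquad x\in\R^d,\ t\ge0, \label{e.n}\\
&\beta\,\dot S(t)=Q\big(S(t),\rho(t)\big),\qquad
 \rho(t):=\int n(t,x)\,dx. \label{e.S}
\end{align}
The density $n$ of individuals with trait $x$ grows at a rate $R$ which
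increases with the nutrient concentration $S$. The function $Q$ balances supply
against consumption by the total population $\rho$, and $\beta>0$ is the
reaction time of the nutrient.

For models with a special structure, convergence follows from a Lyapunov
functional \cite{CJR,JR} or from a conservation law \cite{P}. In the
quasi-static case $\beta=0$, it follows from a Total Variation bound on $\rho$
\cite{BP,P}. For general $R$ and $Q$ and small $\beta>0$, it is the main theorem
of Lorz and Perthame \cite[Theorem~3.1]{LP}. The BV approach was later extended
to a system with mutations in \cite{LPT}.

The proof in \cite{LP} rests on the quantity $\dot\rho+\beta\mu(t)\dot S$, where
$\mu$ solves a non-autonomous Riccati equation. A global positive solution is
first constructed, by separating the roots of the Riccati polynomial uniformly
in time. The negative part of the above quantity is then shown to decay
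exponentially. This is inserted in a second differential inequality, whose
damping degenerates with $\rho$ and which controls the variation of $\rho^2$.
Finally, a stability argument gives the convergence of $S$.

Our purpose is to replace this chain by one fact: \emph{$S$ decreases, then
increases, then decreases}, each phase being possibly empty. To prove it, we
only look at the signs of $\dot S$ and of $\dot\rho+k\dot S$ for an explicit
constant $k$. There is no auxiliary equation to solve and no decay estimate to
integrate. We also obtain bounds which are uniform as $\beta\to0$, a point left
open in \cite[Section~4]{LP}.

Several ingredients are borrowed. Differentiating $\dot\rho$ and discarding a
square comes from \cite{BP,P}. Combining $\dot\rho$ with $\dot S$, and $\ln\rho$
with $S$, comes from \cite{LP}, and the limits are identified as they are there.
Replacing a Riccati equation by an inequality is a classical device of Sturm's
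non-oscillation theory \cite[Chapter~XI]{H}, and following the signs of
derivatives is standard for planar monotone systems \cite{Sm}. No result from
these works is assumed below.

Section~\ref{sec:qs} gives the only inequality we need on the population, and
shows the sign argument at work when $\beta=0$. The theorem is stated and proved
in Section~\ref{sec:gen}.

\section{The quasi-static case}
\label{sec:qs}

Throughout the paper, $S_0>0$ is fixed, $R$ is Lipschitz continuous on
$\R^d\times[0,S_0]$, and
\begin{equation}\label{a.R}
n(0,\cdot)=n^0\in L^1(\R^d),\quad n^0>0,\qquad |R|\le K_2,\qquad
0\le R_S\le \overline K_1,
\end{equation}
with positive constants $K_2$, $\overline K_1$. We write $z_\pm=\max(\pm z,0)$
and
\[
J:=\dot S,\qquad P:=\dot\rho=\int nR\,dx .
\]

\begin{lemma}\label{lem}
Assume \eqref{a.R}. Let $S:[0,\infty)\to[0,S_0]$ be locally Lipschitz, and let
$n$ solve \eqref{e.n} with $\rho\le\rho_M$. Then $P$ is locally Lipschitz and,
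almost everywhere,
\begin{equation}\label{e.P}
\dot P\ge -A\,J_-,\qquad A:=\overline K_1\rho_M .
\end{equation}
\end{lemma}

\begin{proof}
The function $n=n^0\exp\int_0^tR(x,S(s))\,ds$ is $C^1$ in time with values in
$L^1$. For $h>0$,
\begin{align*}
P(t+h)-P(t)={}&\int\big[n(t+h,x)-n(t,x)\big]R(x,S(t))\,dx\\
&+\int n(t+h,x)\big[R(x,S(t+h))-R(x,S(t))\big]\,dx .
\end{align*}
Both terms are $O(h)$, locally uniformly in $t$. The first is
$h\int nR^2\,dx+o(h)$, and the second is at least
$-A\big(S(t+h)-S(t)\big)_-$. Divide by $h$ and let $h\to0$.
\end{proof}

In the quasi-static case, \eqref{e.S} is replaced by $S=q(\rho)$ with $q$
Lipschitz and non-increasing. Then $J_-\le \mathrm{Lip}(q)\,P_+$, and
\eqref{e.P} gives $\dot P\ge -CP$ wherever $P>0$. Thus $P$ stays positive once
it is positive. A bounded $\rho$ is therefore first non-increasing and then
increasing, and it converges. For $\beta>0$ we argue in the same way, with two
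signs instead of one.

\section{The general setting}
\label{sec:gen}

\subsection{Assumptions and main result}

Let $Q$ be locally Lipschitz on $[0,S_0]\times[0,\infty)$, with
\begin{equation}\label{a.Q}
Q_S\le-K_Q<0,\qquad Q_\rho\le0 .
\end{equation}
We consider a solution of \eqref{e.n}--\eqref{e.S} such that
\begin{equation}\label{a.S}
S^0:=S(0)<S_0,\qquad 0\le S(t)\le S_0\quad\forall t\ge0 .
\end{equation}
The bounds on $S(t)$ propagate from $t=0$ when $Q(0,\rho)>0\ge Q(S_0,\rho)$ for
all $\rho$. To limit the growth of the population, we assume that there are
$S_*\in[0,S_0]$ and $\rho_*>0$ with
\begin{equation}\label{a.sat}
Q(S_*,\rho_*)<0,\qquad R(\cdot,S)\le0\quad\text{whenever } 0\le S<S_* .
\end{equation}

These conditions follow from those of \cite{LP}. Indeed, it is assumed there
that $Q_\rho\le-K_Q$, which gives \eqref{a.sat} with $S_*=0$ and $\rho_*$ large.
Remark~\ref{rk:hyp} explains why we prefer the present form.

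\begin{theorem}\label{th}
Assume \eqref{a.R} and \eqref{a.Q}--\eqref{a.sat}.

\smallskip\noindent
{\rm(i)} The population is bounded:
\begin{equation}\label{e.bound}
\rho(t)\le\max\big(\rho(0),\rho_*\big)\,e^{\lambda S_0},\qquad
\lambda:=\frac{\beta K_2}{|Q(S_*,\rho_*)|}.
\end{equation}
Let $\rho_M$ be this or any other upper bound for $\rho$. Define
$S_m\in[0,S_0]$ by $Q(S_m,\rho_M)=0$, with $S_m=0$ if there is no root. Then
$(S,\rho)$ remains in
\[
D:=[\min(S^0,S_m),S_0]\times[0,\rho_M].
\]

\noindent
{\rm(ii)} Assume in addition that
\begin{equation}\label{a.beta}
\inf_D\frac{|Q_S|}{|Q_\rho|}\ \ge\
4\beta\,\sup_D\frac{\overline K_1\rho_M}{|Q_S|}.
\end{equation}
Then there are $0\le t_1\le t_2\le\infty$ such that $S$ is decreasing on
$(0,t_1)$, non-decreasing on $(t_1,t_2)$ and decreasing on $(t_2,\infty)$.
Moreover,
\begin{equation}\label{e.TV}
\int_0^\infty|\dot S|\,dt\le3S_0,\qquad
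\int_0^\infty|\dot\rho|\,dt\le
2\rho_M\Big(1+\frac{2\beta\overline K_1S_0}{K_Q}\Big).
\end{equation}
In particular $\rho^2$ has bounded total variation, and $(S(t),\rho(t))$ has a
limit $(\bar S,\bar\rho)\in D$ as $t\to\infty$. This limit satisfies
\[
Q(\bar S,\bar\rho)=0,\qquad R(x,\bar S)\le0\quad\forall x\in\R^d .
\]
\end{theorem}

Bounds on derivatives are understood almost everywhere, and
$|Q_S|/|Q_\rho|=+\infty$ where $Q_\rho=0$. In \cite{LP} the data satisfy
$S_m<S^0<S_0$. Then $D=[S_m,S_0]\times[0,\rho_M]$, and \eqref{a.beta} is exactly
the smallness condition of that paper. Thus Theorem~\ref{th} contains
\cite[Theorem~3.1]{LP}.

Selection follows in the usual way. For $\delta>0$ and large $t$, we have
$R(x,S(t))\le-\delta/2$ on the set $\{R(\cdot,\bar S)\le-\delta\}$, so the mass
of $n$ on this set tends to zero. Hence either $\bar\rho=0$ or
$\sup_xR(x,\bar S)=0$. If $R(\cdot,\bar S)$ has a single zero $\bar x$ and
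$\limsup_{|x|\to\infty}R(x,\bar S)<0$, then
$n(t,\cdot)\rightharpoonup\bar\rho\,\delta_{\bar x}$.

\begin{remark}\label{rk:hyp}
The conditions $Q(0,\rho)>0$ and $Q_\rho\le-K_Q$ in \cite{LP} cannot both hold
for all $\rho\ge0$, so one of them has to be restricted. Our assumptions allow
either choice. One may keep $Q_\rho\le-K_Q$ and ask only that $S$ remain
non-negative along the solution; this is the case $S_*=0$. One may also keep
$Q(0,\rho)>0$ and let $Q_\rho$ vanish at $S=0$, as in $Q=S_0-S-\rho S$. For this
$Q$, \eqref{a.sat} holds as soon as no trait grows at low nutrient levels. Some
condition on $R$ is then necessary, since $\rho$ is unbounded when $\inf R>0$.
\end{remark}

\subsection{Bounds on $\rho$ and $S$}

Set $F:=\ln\rho+\lambda(S-S_*)_+$ and consider the times at which $\rho>\rho_*$.
If $S<S_*$, then $\dot F=\dot\rho/\rho\le0$ by \eqref{a.sat}. If $S\ge S_*$,
then $\beta\dot S\le Q(S_*,\rho_*)$, that is, $\lambda\dot S\le-K_2$. Hence the
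times with $S=S_*$ are isolated, and $\dot F\le K_2-K_2=0$ when $S>S_*$.

Thus $\dot F\le0$ almost everywhere on $\{\rho>\rho_*\}$. This set contains all
times at which $F$ exceeds $\ln\max(\rho(0),\rho_*)+\lambda S_0$. Since $F(0)$
does not exceed this level, $F$ never does, and \eqref{e.bound} follows.

Whenever $S<S_m$, we have $\beta\dot S\ge Q(S_m,\rho_M)=0$. Therefore
$S\ge\min(S^0,S_m)$, and (i) is proved.

\subsection{Monotonicity and BV estimates}

\noindent{\em 1st step. The equation on $J$.}
Define
\[
a_0:=\inf_D|Q_S|,\qquad L:=\sup_D|Q_S|,\qquad k:=\frac{2\beta A}{a_0},\qquad
W:=P+kJ .
\]
Condition \eqref{a.beta} says precisely that $2k|Q_\rho|\le|Q_S|$ on $D$. The
functions $J$ and $W$ are locally Lipschitz. Differentiating \eqref{e.S} gives,
for almost every $t$,\footnote{For $Q\in C^1$, take $a=|Q_S|$ and $b=|Q_\rho|$.
For Lipschitz $Q$, the constraints in \eqref{e.J} define a compact convex set
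which contains $-\nabla Q$ almost everywhere in $D$. By mollification and the
mean value theorem, each increment of $Q$ between two points of $D$ equals
$-a\,\Delta S-b\,\Delta\rho$ for some $(a,b)$ in this set. Divide by $\Delta t$
and pass to the limit along a subsequence.}
\begin{equation}\label{e.J}
\beta\dot J=-aJ-bP,\qquad\text{with}\quad a_0\le a(t)\le L,\quad
0\le 2k\,b(t)\le a(t).
\end{equation}

\medskip
\noindent{\em 2nd step. $J$ and $W$ are both negative only on an initial
interval.}
Where $J<0$ and $W<0$, we have $P<k|J|$. There, \eqref{e.J} and \eqref{e.P} give
\[
k\dot J\ \ge\ \frac k\beta\,(a-kb)\,|J|\ \ge\ \frac{ka_0}{2\beta}\,|J|
\ =\ A|J|,
\qquad
\dot W=\dot P+k\dot J\ \ge\ 0 .
\]
So $J$ and $W$ are non-decreasing as long as both are negative. Going backward
from a time at which both are negative, neither can therefore reach zero. Hence
\[
\{t>0:\ J<0,\ W<0\}=(0,t_1)\qquad\text{for some } t_1\in[0,\infty].
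\]

\medskip
\noindent{\em 3rd step. After $t_1$, a negative $J$ stays negative.}
Where $t>t_1$ and $J<0$, we have $W\ge0$ and thus $P\ge k|J|>0$. There,
\eqref{e.J} gives $\beta\dot J\le-LJ$. So $e^{Lt/\beta}J$ is non-increasing as
long as it is negative, and it cannot return to zero. Hence
\[
\{t>t_1:\ J<0\}=(t_2,\infty)\qquad\text{for some } t_2\in[t_1,\infty].
\]
This gives the three phases of $S$, and with them the first bound in
\eqref{e.TV}.

\medskip
\noindent{\em 4th step. Conclusion.}
On $(0,t_1)$ we have $P_+\le-kJ$, whose integral is at most $kS_0$. On
$(t_1,t_2)$, $P$ is non-decreasing by \eqref{e.P}, and on $(t_2,\infty)$ it is
positive. So after $t_1$, $\rho$ is first non-increasing and then
non-decreasing. For every $T>0$ we deduce $\int_0^TP_+\,dt\le kS_0+\rho(T)$, and
\[
\int_0^T|P|\,dt=2\int_0^TP_+\,dt-\rho(T)+\rho(0)\le 2kS_0+2\rho_M .
\]
Since $a_0\ge K_Q$, this is the second bound in \eqref{e.TV}. The variation of
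$\rho^2$ is at most $2\rho_M$ times that of $\rho$.

The limits $\bar S$ and $\bar\rho$ therefore exist. By \eqref{e.S},
$\beta\dot S$ tends to $Q(\bar S,\bar\rho)$, which must vanish because $S$ is
bounded. Finally, if $R(x_0,\bar S)>0$ for some $x_0$, then
$R(x,S(t))\ge\delta>0$ on a ball around $x_0$ for all large $t$. The mass of $n$
in this ball is positive and grows exponentially, which contradicts
$\rho\le\rho_M$. This completes the proof of Theorem~\ref{th}. \qed

\section{Perspectives and open questions}

The estimates are uniform in the quasi-static limit. Fix the data, and take for
$\rho_M$ the right-hand side of \eqref{e.bound} at $\beta=1$. It bounds $\rho$
for all $\beta\le1$, and \eqref{a.beta} then holds on some interval
$0<\beta\le\beta_0\le1$. On this interval, \eqref{e.TV} bounds the variations of
$S$ and $\rho$ over $(0,\infty)$ independently of $\beta$. Lorz and Perthame
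proposed such bounds as a step towards the convergence of $S$, uniformly in
time, as $\beta\to0$. We have not addressed that convergence here.

The constant $4$ in \eqref{a.beta} cannot be lowered if the three phases are to
be kept; compare \cite[Remark~3.2]{LP}. Take $R=\overline K_1(S-\bar S)$ and
$Q=-a(S-\bar S)-b(\rho-\bar\rho)$, with constants $a,b,\bar\rho>0$ and
$0<\bar S<S_0$. Then $(S,\rho)$ solves a planar system, whose eigenvalues $z$ at
$(\bar S,\bar\rho)$ satisfy
\[
\beta z^2+az+b\overline K_1\bar\rho=0 .
\]
When $a^2<4\beta b\overline K_1\bar\rho$, this point is a stable focus. Along
nearby non-constant solutions, $\dot S$ changes sign infinitely often, while
$\rho_M$ can be taken arbitrarily close to $\bar\rho$. These solutions still
converge, and our argument does not decide whether all solutions do when $\beta$
is large.

Finally, a mutation term $\varepsilon^2\Delta n$ in \eqref{e.n} adds
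$\varepsilon^2\int n\,\Delta_xR\,dx$ to the right-hand side of \eqref{e.P}. This
term has no sign, so the argument does not apply as it stands. It would be
interesting to know whether an approximate form of the three phases persists in
the setting of \cite{LPT}.

\end{document}
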